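\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip\medskipamount

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\sA{\mathsf{A}}
\def\sD{\mathsf{D}}
\def\sE{\mathsf{E}}
\def\PG{\mathsf{PG}}
\def\Spec{\mathsf{Spec}}
\def\disp{\mathsf{Disp}}
\def\<{\langle}
\def\>{\rangle}

\title[Spectral gaps in long root geometries]{The classification of spectral gaps in simply laced long root geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two points of a long root subgroup geometry are in one of five mutual positions, and the spectrum of an automorphism is the set of positions taken by a point and its image. For thick irreducible spherical buildings of simply laced type and rank at least $3$, we classify the automorphisms that omit any one of the three largest positions. It follows that exactly fifteen sets occur as spectra. We also establish, for these buildings, the link between $\{1,2\}$-kangaroos and upper biclass oppomorphisms conjectured by Neyt, Parkinson and Van Maldeghem. The two notions agree except in type $\sE_8$, where the Eisenstein structure of the root lattice produces counterexamples.
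\end{abstract}

\maketitle

\section*{Introduction}

An automorphism of a spherical building that avoids some distance tends to be very special. The best understood instance is that of \emph{domestic} automorphisms, which map no chamber to an opposite; see \cite{NPVV,PVexc,PVclass,PVE8}. Neyt, Parkinson and Van Maldeghem \cite{NPV2} recently studied missing distances in the long root subgroup geometry. In the simply laced case they classified two patterns of gaps and made a conjecture about a third. In this paper we determine all the patterns.

Throughout, $\Delta$ is a thick irreducible spherical building of simply laced type and rank $n\geq3$, and $\Gamma$ is its long root subgroup geometry. Two points of $\Gamma$ are equal, collinear, symplectic, special or opposite. As in \cite{NPV2}, we denote these positions by $0,1,2,2',3$. The \emph{spectrum} $\Spec(\theta)$ of an automorphism $\theta$ of $\Delta$ is the set of positions of the pairs $(x,x^\theta)$, for $x$ a point of $\Gamma$. We say that $\theta$ \emph{takes} $d$ if $d\in\Spec(\theta)$, and \emph{skips} $d$ otherwise. A \emph{$D$-kangaroo} skips every member of $D$. Skipping $0$ and $1$ is a weak condition, satisfied for example by every irreducible collineation of a projective space. So the problem is to understand gaps at $2$, $2'$ and $3$.

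The answer involves the following classes. Let $\disp(\theta)$ be the set of Weyl distances $\delta(C,C^\theta)$, for $C$ a chamber.
\begin{itemize}
\item $\theta$ is \emph{uniclass} if $\disp(\theta)$ meets only one twisted conjugacy class \cite{NPV1}. Examples are the identity and the \emph{anisotropic} automorphisms, which map all chambers to opposites.
\item $\theta$ is \emph{upper biclass} if it induces the opposition relation on types (it is an \emph{oppomorphism}) and $\disp(\theta)$ meets exactly two classes, one of which is $\{w_0\}$.
\item A \emph{central collineation} is a non-trivial root elation or, in type $\sA$, a non-trivial homology.
\item In types $\sD$ and $\sE$, $\theta$ is \emph{line-domestic} if it maps no line of $\Gamma$ to an opposite.
\item A collineation of a projective space is \emph{quadratic} if every point lies on an invariant line. It is a \emph{rotation} if it fixes a subspace of codimension $2$ pointwise and acts without fixed points on a complementary line.
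\item An \emph{axis} of $\theta$ is a sequence $(x_i)_{i\in\mathbb Z}$ of points of $\Gamma$ such that, for all $i$, the points $x_i$ and $x_{i+1}$ are collinear, and $x_{i+2}=x_i^\theta$ is special to $x_i$.
\end{itemize}

\begin{theo}\label{main}
An automorphism of $\Delta$ skips at least one of $2,2',3$ if, and only if, it belongs to one of the following disjoint classes. Its spectrum is then as shown.
\begin{center}\upshape\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|p{7.2cm}|p{4.6cm}}
&Class&Spectrum\\ \hline
(I)&uniclass automorphisms&$\{0\}$, $\{3\}$, $\{0,2\}$, $\{2,3\}$ or $\{0,2,3\}$\\
(II)&central collineations&$\{0,1,3\}$\\
(III)&quadratic collineations (type $\sA$) and line-domestic automorphisms (types $\sD,\sE$) not in (I) or (II)&$\{0,1,2,3\}$\\
(IV)&rotations (type $\sA$)&$\{0,1,2',3\}$\\
(V)&trialities of type $I_{\mathrm{id}}$ (type $\sD_4$)&$\{0,2,2'\}$\\
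(VI)&upper biclass oppomorphisms&$\{0,2',3\}$\\
(VII)&$\{1,2\}$-kangaroos with an axis (only in types $\sD_4,\sE_6,\sE_8$)&$\{2',3\}$, or possibly $\{0,2',3\}$ in type $\sE_8$
\end{tabular}
\end{center}
\end{theo}

\begin{coro}\label{fifteen}
Exactly fifteen of the $31$ nonempty subsets of $\{0,1,2,2',3\}$ occur as spectra in such buildings: the eleven sets in Theorem~\ref{main} and the four sets containing $\{2,2',3\}$.
\end{coro}

The main theorem of \cite{NPV2} says that the $\{1,2'\}$-kangaroos are the uniclass automorphisms, and \cite[\S4]{NPV2} classifies the $\{2,2'\}$-kangaroos. We use both results. The new point is that a single gap forces a second one, with explicit exceptions. For instance, in types $\sD$ and $\sE$, an automorphism that maps some line to an opposite is uniclass as soon as it skips $2'$, and one that skips $2$ but takes $1$ is a root elation.

The remaining double gap is $\{1,2\}$. The last remark of \cite{NPV2} conjectures, without a precise formulation, that it is closely tied to upper biclass oppomorphisms. (Biclass automorphisms fixing a chamber were classified in \cite{PVE8}.) Here is the exact relationship.

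\begin{theo}\label{biclass}
Let $\theta$ be neither trivial nor anisotropic.
\begin{enumerate}
\item $\theta$ is upper biclass if, and only if, it is a $\{1,2\}$-kangaroo without an axis. In that case $\disp(\theta)$ consists of $w_0$ and the products of $w_0$ with the reflections.
\item If $\theta$ is a $\{1,2\}$-kangaroo with an axis, then $\Delta$ has type $\sE_8$, or $\theta$ is a type preserving automorphism in type $\sE_6$, or $\theta$ is a triality. All three cases occur.
\end{enumerate}
In particular, outside type $\sE_8$, such an oppomorphism is upper biclass precisely when it is a $\{1,2\}$-kangaroo. In type $\sE_8$ this fails.
\end{theo}

\textbf{Structure of the paper---}Section~\ref{pre} collects the geometric facts and the earlier results that we use. Section~\ref{secA} treats projective spaces. Sections~\ref{sec2'} and~\ref{sec2} treat types $\sD$ and $\sE$ together. In both, the gap makes a certain set of points a subspace, and we show that a local property of this subspace spreads through its complement. Theorem~\ref{biclass} is proved in Section~\ref{secbi}, and Theorem~\ref{main} and Corollary~\ref{fifteen} in Section~\ref{end}.

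\section{Preliminaries}\label{pre}

The facts (F1)--(F6) below are standard, and can be read off in an apartment. See \cite{CI,Shult} for the geometries and \cite{AB,Tits} for buildings. We write $x\perp y$ if $x$ and $y$ are collinear or equal. Dimensions are projective, a \emph{solid} has dimension $3$, and \emph{invariant} means $\theta$-invariant.

\subsection{Roots and mutual positions}
Let $\Phi$ be the root system, with $(\beta,\beta)=2$ for all roots. In an apartment, the points of $\Gamma$ are the roots, and a line contains two roots, with inner product $1$. The symps are the sums $\zeta$ of two orthogonal roots. A root $\gamma$ lies in $\zeta$ if $(\gamma,\zeta)=2$, and then $\zeta-\gamma$ is the root of $\zeta$ not collinear with $\gamma$. Any two flags lie in an apartment, so $(X,X')$ is defined whenever each of $X,X'$ is a point or a symp. For points, the values $2,1,0,-1,-2$ correspond to the positions $0,1,2,2',3$. The common neighbour of a special pair is its \emph{midpoint}.

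Apartments are convex. So an apartment containing two objects contains their intersection, and one containing a point $y$ and a symp $\zeta\not\ni y$ contains the singular subspace $y^\perp\cap\zeta$.

\begin{itemize}
\item[(F1)] For a point $z$ and a line $N$, the value $(z,y)$ is the same for all $y\in N$ with at most one exception, where it is larger. In particular $z^\perp$ is a subspace. If $z$ is opposite some point of $N$, then the exception exists and is special to $z$.
\item[(F2)] Non-collinear points with more than one common neighbour are symplectic. Symps are convex hyperbolic polar spaces. For a path $p\perp u\perp w\perp q$, the points $p,q$ are opposite if, and only if, both $\{p,w\}$ and $\{u,q\}$ are special.
\end{itemize}
For distinct lines $N,N'$ through $x$, put $d(N,N')=2-(y,y')$, where $y\in N\setminus\{x\}$ and $y'\in N'\setminus\{x\}$. This does not depend on $y,y'$. Put $d(N,N)=0$.

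\subsection{Types $\sD$ and $\sE$}
In this subsection $\Delta$ has type $\sD_n$ ($n\geq4$) or $\sE_n$. The residue $\Gamma_x$ has as points the lines through $x$, and as lines the planes through $x$.

\begin{itemize}
\item[(F3)] Every plane lies in a symp. Two lines are opposite if, and only if, each point of one is opposite some point of the other. Non-opposition is then a bijection between them. The same holds for lines of $\Gamma_x$ and of polar spaces.
\item[(F4)] $\Gamma_x$ is the product of a line and a hyperbolic polar space in type $\sD_n$, and has type $\sA_{5,3}$, $\sD_{6,6}$, $\sE_{7,7}$ in types $\sE_6,\sE_7,\sE_8$. It is connected, with distance function $d$, and opposite points are those at distance $3$. The points not opposite a given point form a hyperplane, which determines that point. Any two points have a common opposite \cite[3.30]{Tits}. Points at distance $2$ lie in a convex hyperbolic polar space, again called a symp. If $Q$ is opposite some point of a symp $\zeta$ of $\Gamma_x$, then $Q$ is collinear with exactly one point $A\in\zeta$, and the points of $\zeta$ not opposite $Q$ are those in $A^\perp$.
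\item[(F5)] For opposite points $y,y'$, projection is an isomorphism $\rho\colon\Gamma_{y'}\to\Gamma_y$, given in an apartment by the reflection in $y$. It preserves types in $\sD_4$ and $\sE_6$. Let $N\ni y$ and $N'\ni y'$ be lines, and let $a\in N$ and $a'\in N'$ be special to $y'$ and $y$, respectively. Then
\[(a,a')=1-d(N,N'^\rho),\]
because the roots of $N'^\rho$ are $y$ and $a'+y$.
\item[(F6)] In types $\sE_6,\sE_7,\sE_8$ the symps have rank $r=4,5,7$, and the maximal singular subspaces have dimension $4$; $4$ or $6$; $6$ or $7$. If $U$ is one of them and $A\subset U$ has dimension $r-2$, then $A=y^\perp\cap U$ for some point $y$. Put $k=1,3,3,5$ in types $\sD_n,\sE_6,\sE_7,\sE_8$. Every singular subspace of dimension $k$ is a hyperplane of a maximal one.
\end{itemize}
Recall also that $\{p,q\}^{\perp\perp}=\{p,q\}$ for non-collinear points of a hyperbolic polar space.

Statements like the next one are familiar from the study of geometric hyperplanes (see \cite{Shult}).

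\begin{lemma}\label{conn}
In $\Gamma$, in $\Gamma_x$, and in a hyperbolic polar space of rank at least $2$, the complement of a subspace is connected. Hence a hyperplane is a maximal proper subspace.
\end{lemma}

\begin{proof}
Let $a,b$ lie outside a subspace $Z$. If they are opposite, choose opposite lines through them. Each has at least three points, at most one of them in $Z$. By (F3) the two lines contain non-opposite points outside $Z$. So we may assume that $a,b$ are not opposite. This settles polar spaces, and then $\Gamma_x$ and symplectic pairs of $\Gamma$.

There remains a special pair with midpoint $m\in Z$. The lines through $m$ contained in $Z$ form a subspace of $\Gamma_m$ avoiding $ma$ and $mb$. A path from $ma$ to $mb$ in its complement lifts to a path from $a$ to $b$ outside $Z$.

Finally, a subspace containing a hyperplane $H$ and a point $z\notin H$ contains all neighbours of $z$, and hence everything.
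\end{proof}

\begin{lemma}\label{invline}
Let $L$ be an invariant line containing a non-fixed point $x$.
\begin{enumerate}
\item Let $\zeta\supset L$ be a non-invariant symp. Then either $(\zeta,\zeta^\theta)=3$ and $\theta$ takes $2$, or $(\zeta,\zeta^\theta)=2$ and $\theta$ takes $2'$.
\item The second case occurs for some $\zeta$ if, and only if, some point of $L^\perp$ is symplectic to its image.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $w\in\zeta$ with $w^\perp\cap L=\{x\}$. As $\zeta\cap\zeta^\theta$ is singular and contains $L$, we have $w\notin\zeta^\theta$ and $w^\theta\notin\zeta$. An apartment containing the flag $(w,wx,\zeta)$ and its image therefore contains $x=wx\cap\zeta^\theta$, and similarly $x^\theta$. There $w=\zeta-x^\theta$ and $w^\theta=\zeta^\theta-x$, so
\[(w,w^\theta)=(\zeta,\zeta^\theta)-3.\]
Now $(\zeta,\zeta^\theta)<4$, and $w,w^\theta$ are not opposite by (F2).

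(2) Suppose $(\zeta,\zeta^\theta)=2$. Take an apartment containing $L,\zeta,\zeta^\theta$, and let $\beta,\beta'$ be the roots of $L$. The vector $y=\beta+\beta'-\zeta^\theta$ lies in the root lattice and has norm $2$, so it is a root. It lies in $\zeta\cap L^\perp$, but not in $\zeta^\theta$. For a root $\gamma$ of $\zeta^\theta$ we have $(y,\gamma)=(\beta+\beta',\gamma)-2$, which is positive only for $\gamma\in\{\beta,\beta'\}$. So $y^\perp\cap\zeta^\theta=L$. Since $y^\theta\in\zeta^\theta\setminus L$ also lies in $L^\perp$, it is symplectic to $y$.

Conversely, let $y\in L^\perp$ be symplectic to $y^\theta$. In an apartment containing $L$ and the planes $\<L,y\>$ and $\<L,y^\theta\>$, the third roots $\gamma,\gamma'$ of these planes are orthogonal. Then $\zeta=\beta+(\beta'-\gamma')$ is a symp containing $\<L,y\>$, and $(\zeta,\gamma')=0$. As $\gamma'\in\zeta^\theta$, we get $(\zeta,\zeta^\theta)=(\zeta,\zeta^\theta-\gamma')\leq2$, computed in an apartment containing $\zeta$ and $(\gamma',\zeta^\theta)$.
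\end{proof}

\subsection{Earlier results}
We use the following four results.
\begin{itemize}
\item[(K1)] $\theta$ is uniclass if, and only if, it skips $1$ and $2'$ \cite[Theorem~1]{NPV2}. In that case $\disp(\theta)$ is a full class of twisted involutions \cite{NPV1}. No triality is uniclass \cite[\S2.2]{NPV2}.
\item[(K2)] In types $\sD$ and $\sE$, a $\{2,2'\}$-kangaroo that is not a triality is trivial, anisotropic, or a root elation \cite[\S4.1, \S4.3]{NPV2}.
\item[(K3)] If an automorphism of a thick irreducible spherical building maps all simplices of some nonempty type to opposites, then it maps all simplices to opposites \cite[Theorem~1.3]{DPV}.
\item[(K4)] In types $\sD$ and $\sE$, an automorphism mapping some line but no point of $\Gamma$ to an opposite is a domestic triality, by the lists of opposition diagrams in \cite{PVlarge,PVsmall}. The domestic trialities are those of type $I_{\mathrm{id}}$, which fix a split Cayley hexagon. They fix points of $\Gamma$ and map none to an opposite \cite{VM}.
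\end{itemize}

\section{Proof of the Main Result---Projective spaces}\label{secA}

Here $\Delta$ is the building of $\PG(n,\mathbb K)=\mathbb P(V)$, with $\mathbb K$ a skew field. The points of $\Gamma$ are the incident point-hyperplane pairs. Two pairs $(p,H)$ and $(p',H')$ with $p\neq p'$ and $H\neq H'$ are symplectic, special or opposite according as two, one or none of the relations $p\in H'$ and $p'\in H$ hold. In this section points and lines are those of $\mathbb P(V)$.

\begin{prop}\label{collA}
Let $\theta$ be a non-trivial collineation. Then $\theta$ takes $3$.
\begin{enumerate}
\item $\theta$ skips $2'$ if, and only if, it is quadratic. If it then takes $1$, it also takes $0$.
\item $\theta$ skips $2$ if, and only if, it is a central collineation or a rotation. The spectrum is then $\{0,1,3\}$ or $\{0,1,2',3\}$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
For a non-fixed point $p$, some hyperplane through $p$ contains neither $p^\theta$ nor $p^{\theta^{-1}}$. So $\theta$ takes $3$.

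(1) Skipping $2'$ means that, for each $p$, a hyperplane through $p$ contains $p^\theta$ exactly when it contains $p^{\theta^{-1}}$. This says that $\<p,p^\theta\>$ is invariant. If $\theta$ takes $1$, it fixes a point or a hyperplane, and by duality we may assume that it fixes a hyperplane $H$. Some point outside $H$ is not fixed, and its invariant line meets $H$ in a fixed point.

(2) Put $S_p=\<p^{\theta^{-1}},p,p^\theta\>$. Skipping $2$ means that, for each non-fixed $p$, all hyperplanes containing $S_p$ are fixed. Equivalently, for each non-fixed hyperplane $H$, all points of $T_H=H^{\theta^{-1}}\cap H\cap H^\theta$ are fixed. Assume this. As $n\geq3$, each $S_p$ is invariant.

Suppose first that every invariant line is fixed pointwise. Then the fixed points form a subspace $F$, and $S_p$ is a plane for non-fixed $p$. Each hyperplane $H$ with $H\cap S_p=pp^\theta$ is non-fixed, and $T_H\subseteq F$ is a complement of $S_p$ with $H=\<pp^\theta,T_H\>$. There are at least two such $H$, so $F$ has codimension at most $2$. Hence $\theta$ is induced by a linear map $g$ that is the identity on $F$. The image of $g-1$ is a point or an invariant line, so it lies in $F$. Thus $(g-1)^2=0$ and $S_p$ is a line, a contradiction.

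So some invariant line $m$ has a non-fixed point. All hyperplanes through $m$ are fixed, so $\theta$ is induced by a linear map $g$ with $(g-1)V\subseteq m$. If $g-1$ has rank $1$, then $\theta$ is central. Assume $(g-1)V=m$, and let $F=\ker(g-1)$.

Suppose that $m$ has a fixed point $\<e\>$. If $(g-1)v=e$ and $v\notin\<e\>$, then $m'=\<e,v\>$ is an invariant line with the non-fixed point $\<v\>$. So $g$ induces a scalar on $V/m'$, and this scalar is $1$ because $F\not\subseteq m'$. Hence $m'=m$. Thus all solutions of $(g-1)v=e$ lie in $m$. This gives $F\subseteq m$, so $F=m$, which is absurd. Therefore $m$ has no fixed point, and $\theta$ is a rotation.

Conversely, let $p$ be non-fixed. For a central collineation $S_p$ is a line through the centre. For a rotation with line $m$ we have $S_p=\<p,m\>$. In both cases all hyperplanes through $S_p$ are fixed, and the spectra follow at once.
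\end{proof}

\begin{prop}\label{dualA}
A duality that skips $2'$ or $3$ is anisotropic or a symplectic polarity. A duality that skips $2$ also skips $1$, and has no axis.
\end{prop}

\begin{proof}
Write $p^\theta=\{u:B(p,u)=0\}$ with $B$ a nondegenerate sesquilinear form. Call a point or hyperplane \emph{absolute} if it is incident with its image. The pair $(p,H)$ is opposite its image if neither member is absolute, and special to it if exactly one is. So if $\theta$ skips $2'$, then by connectedness all points are absolute or none is.

Suppose that $\theta$ skips $3$ and that $p$ is not absolute. Then all points of the non-absolute hyperplane $p^\theta$ are absolute. So $B$ is alternating and nonzero on $p^\theta$, whence $\mathbb K$ is commutative and $B$ is bilinear. The quadratic form $B(v,v)$ is then a product of two nonzero linear forms. Only two hyperplanes can consist of absolute points, so there are at most two non-absolute points. But the complement of two hyperplanes has at least $2^{n-1}\geq4$ points. So all points are absolute after all.

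If $\theta$ takes $1$, there is an absolute point $p$ with $p^{\theta^2}\neq p$. Choose a line $\<p,u\>\subset p^\theta$ that does not lie in $p^{\theta^{-1}}$ and does not contain $p^{\theta^2}$. Then $B(u+p\lambda,u+p\lambda)=B(u,u)+B(u,p)\lambda$ with $B(u,p)\neq0$. So this line has an absolute point $q\neq p$, and $(q,p^\theta)$ is symplectic to its image.

Finally, if $(p,H)$ is special to its image, then the midpoint is $(p,p^\theta)$ or $(H^\theta,H)$. This is collinear with or equal to its image, so there is no axis.
\end{proof}

\section{Proof of the Main Result---Skipping $2'$ or $3$}\label{sec2'}

In this section and the next, $\Delta$ has type $\sD$ or $\sE$. Let $O$ be the set of points opposite their images, and let $Z$ be its complement. The first lemma is the argument of \cite[\S3.2]{NPV2}.

\begin{lemma}\label{up}
If $\theta$ takes $1$, then it takes $3$. If $\theta$ takes $2'$, then it maps some line to an opposite.
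\end{lemma}

\begin{proof}
Let $x\perp x^\theta\neq x$. By (F2), for $y\in x^\perp\setminus\{x\}$,
\begin{equation}\label{eqO}
y\in O\iff xy\text{ is opposite both }xx^\theta\text{ and }xx^{\theta^{-1}}\text{ in }\Gamma_x.
\end{equation}
Such $y$ exist by (F4).

Now let $x$ be special to $x^\theta$, with midpoint $z$. Choose $N$ opposite both $xz$ and $xz^{\theta^{-1}}$ in $\Gamma_x$. For $y\in N\setminus\{x\}$, (F2) shows that $y$ is opposite $x^\theta$ and that $y^\theta$ is opposite $x$. So $N$ is opposite $N^\theta$.
\end{proof}

\begin{thm}\label{gap2'}
If $\theta$ skips $2'$ and takes $1$, then $\theta$ is line-domestic and fixes a point.
\end{thm}

Assume for the rest of this section that $\theta$ skips $2'$. For $y\in O$, let $\psi$ be the automorphism of $\Gamma_y$ given by $\theta$ followed by projection.

\begin{lemma}\label{Zsub}
A line opposite its image lies in $O$. Let $y\in O$ and let $N$ be a line through $y$. Then either $d(N,N^\psi)=3$ and $N\subseteq O$, or $d(N,N^\psi)\leq1$ and $N$ has exactly one point in $Z$. In particular, $Z$ is a subspace.
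\end{lemma}

\begin{proof}
On a line opposite its image, each point is special or opposite to its image, by (F1). This gives the first claim.

Let $a\in N$ and $a'\in N^\theta$ be special to $y^\theta$ and $y$, respectively, and put $d=d(N,N^\psi)$. By (F5), $(a,a')=1-d$. If $d=3$, then $N$ is opposite $N^\theta$. If $d\leq2$, then $a$ is opposite no point of $N^\theta$. Every point of $N^\theta\setminus\{a'\}$ is opposite $y$. So it is special to $a$ and opposite all other points of $N$. As $\theta$ skips $2'$, we get $a^\theta=a'$ and $d\neq2$, and $N\cap Z=\{a\}$.
\end{proof}

\begin{lemma}\label{spread}
Let $y\in O$. Suppose that, for some line $N\ni y$, every plane through $N$ meets $Z$ in a line. Then every line through $y$ meets $Z$.
\end{lemma}

\begin{proof}
We work in $\Gamma_y$. The lines meeting $Z$ form a subspace $B$ containing $N^\perp$. By Lemma~\ref{Zsub}, $Q\perp Q^\psi$ if $Q\in B$, and $Q$ is opposite $Q^\psi$ otherwise. It suffices to show that $A^\perp\subseteq B$ implies $\zeta\subseteq B$ for every symp $\zeta\ni A$. For then every neighbour $A_1$ of $A$ satisfies $A_1^\perp\subseteq B$, and $\Gamma_y$ is connected.

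Suppose that $Q\in\zeta\setminus B$. As $Q$ is opposite $Q^\psi\in\zeta^\psi$, it is collinear with a unique point $A'\in\zeta^\psi$. For $R\in A^\perp\cap Q^\perp$ we have $R\perp R^\psi$. So $R^\psi$ is not opposite $Q$, and $R^\psi\perp A'$ by (F4). Since $\zeta^\psi$ is hyperbolic, $A'\in\{A^\psi,Q^\psi\}$, and hence $A'=A^\psi$.

Thus $A^\psi$ is collinear with all points of $\zeta\setminus B$. Each line of $\zeta$ through $Q$ has at least two such points, so $A^\psi$ is collinear with all of $Q^\perp\cap\zeta$. By convexity $A^\psi\in\zeta$, and so $A^\psi=Q$. This contradicts $A\perp A^\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap2'}]
Let $x\perp x^\theta\neq x$ and $L=xx^\theta$. The lines through $x$ contained in $Z$ form a proper subspace $Z_x$ of $\Gamma_x$. By \eqref{eqO}, it is the union of the hyperplanes of points not opposite $L$ and not opposite $L^{\theta^{-1}}$. By Lemma~\ref{conn} both hyperplanes equal $Z_x$, so $L=L^\theta$. Thus
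\begin{equation}\label{eqinv}
\text{every point collinear with its image lies on an invariant line.}
\end{equation}

Choose $y\in O\cap x^\perp$. Every plane through $xy$ contains a line of $Z_x$, so by Lemma~\ref{spread} every line through $y$ meets $Z$. If $y'\in O$ is a neighbour of $y$, it follows that every plane through $yy'$ meets $Z$ in a line. So every line through $y'$ meets $Z$ as well. By Lemma~\ref{conn}, $O$ is connected. Hence every line meets $Z$, and $\theta$ is line-domestic by Lemma~\ref{Zsub}.

By Lemma~\ref{invline} and (F2), each $y\in L^\perp$ satisfies $y\perp y^\theta$. Suppose that $\theta$ fixes no point. Let $U\supseteq L$ be an invariant singular subspace and $y\in U^\perp\setminus U$. By \eqref{eqinv} the line $yy^\theta\subseteq U^\perp$ is invariant, so it is disjoint from $U$. Thus $\<U,y,y^\theta\>$ is an invariant singular subspace of dimension $\dim U+2$. Starting from $L$, we reach an invariant $U$ of the odd dimension $k$ of (F6). Choosing $y$ in a maximal singular subspace of dimension $k+1$ through $U$ gives a contradiction.
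\end{proof}

\section{Proof of the Main Result---Skipping $2$}\label{sec2}

\begin{thm}\label{gap2}
In types $\sD$ and $\sE$, if $\theta$ skips $2$ and takes $1$, then $\theta$ is a root elation.
\end{thm}

Assume throughout this section that $\theta$ skips $2$ and takes $1$, and put $Y=\{x:x\perp x^\theta\}$. By (F2), a point lies in $Y$ as soon as it and its image are both collinear with all points of some line.

\begin{lemma}\label{Y}\leavevmode
\begin{enumerate}
\item The $\<\theta\>$-orbit of a point of $Y$ spans a singular subspace.
\item Every invariant singular subspace $U$ of positive dimension satisfies $U^\perp\subseteq Y$, and lies in an invariant maximal singular subspace.
\item $Y$ is a subspace.
\item If $x,w\in Y$ are distinct and collinear, then $w\perp x^\theta$ if, and only if, $w\perp x^{\theta^{-1}}$.
\item Every non-fixed point of an invariant symp lies on an invariant line.
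\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x\in Y$ be non-fixed. Suppose that $U=\<x,\dots,x^{\theta^j}\>$ is singular of dimension $j\geq1$ and not invariant. It suffices to show that $x\perp x'$, where $x'=x^{\theta^{j+1}}$. The subspace $A=U\cap U^\theta$ is a hyperplane of both $U$ and $U^\theta$.

If $x$ and $x'$ are symplectic, their symp contains $U$ and $U^\theta$, and no point of $U\setminus A$ is collinear with a point of $U^\theta\setminus A$. Any point of $U\setminus(A\cup A^{\theta^{-1}})$ is then symplectic to its image, which is impossible.

If $x$ and $x'$ are special, then $j=1$, and the lines $U$ and $U^\theta$ are opposite in $\Gamma_{x^\theta}$. We imitate Steiner's construction of a conic. Let $\pi$ be a plane through $U$. All but one of the lines of $\pi^\theta$ through $x^\theta$ are opposite $U$ in $\Gamma_{x^\theta}$. So $\pi$ contains a line $N\neq U$ through $x$ with $d(N^\theta,U)=3$. Then $\pi$ contains a line $N'\neq U$ through $x^\theta$ with $d(N^\theta,N')=2$. The point $N\cap N'$ differs from $x$ and $x^\theta$, and is symplectic to its image. This is again impossible.

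(2) The first claim is clear. If $y\in U^\perp\setminus U$, then by (1) the orbit of $y$ and $U$ span a larger invariant singular subspace.

(3) Let $x,w\in Y$ span a line $N$. If $x\perp w^\theta$ and $w\perp x^\theta$, then $N$ and $N^\theta$ lie in a singular subspace. Otherwise we may assume $x\not\perp w^\theta$. Then $w\neq x^\theta$ by (1), so $x$ and $w^\theta$ have the two common neighbours $w$ and $x^\theta$. Hence $N$ and $N^\theta$ lie in a symp. In both cases $N\subseteq Y$.

(4) Suppose $w\perp x^\theta$, and let $y$ be a third point of $xw$. Then $y\perp x^\theta$ by (F1) and $y\perp y^\theta$ by (3), so $y\perp w^\theta$. As $w\perp w^\theta$, we get $x\perp w^\theta$, that is, $w\perp x^{\theta^{-1}}$. For the converse, replace $\theta$ by $\theta^{-1}$.

(5) An invariant symp lies in $Y$. Inside it, (4) gives $x^{\theta^{-1}}\in(xx^\theta)^{\perp\perp}=xx^\theta$.
\end{proof}

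\begin{lemma}\label{exists}
Some invariant line contains a non-fixed point.
\end{lemma}

\begin{proof}
Suppose not.

\emph{Type $\sE$.} By Lemma~\ref{Y} there is an invariant maximal singular subspace $U$ that is not fixed pointwise. For non-fixed $x\in U$, put $m_x=xx^{\theta^{-1}}$ and $\pi_x=\<m_x,x^\theta\>$. Then $\pi_x$ is a plane. We claim:
\begin{itemize}
\item[$(*)$] If $m_x\subseteq A\subseteq U$, $\dim A\leq r-2$, and $A\cap A^\theta$ contains a line, then $x^\theta\in A$.
\end{itemize}
Otherwise, enlarge $A$ to dimension $r-2$ while avoiding $x^\theta$, and write $A=y^\perp\cap U$ using (F6). Both $y$ and $y^\theta$ are collinear with all of $A\cap A^\theta$, so $y\in Y$. But $y\perp x^{\theta^{-1}}$ and $y\not\perp x^\theta$, contrary to Lemma~\ref{Y}(4). This proves $(*)$.

Taking $A=\pi_x^{\theta^{-1}}$ shows that $\pi_x$ is invariant. Moreover $\pi_x$ lies in no invariant solid of $U$, for otherwise another plane through $m_x$ in that solid would violate $(*)$.

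Choose a hyperplane $H$ of $U$ with $H\cap\pi_x=m_x$. The subspace $T=H^{\theta^{-1}}\cap H\cap H^\theta$ is nonempty and disjoint from $\pi_x$. A point $z\in T$ is not fixed, since $\<\pi_x,z\>$ is not invariant. The invariant plane $\pi_z$ lies in $H$, hence in $T$. So $\dim U\geq5$, and $r\geq5$ by (F6). Now the solid $A=\<m_x,m_z\>$ violates $(*)$, because $A\cap A^\theta\supseteq xz$.

\emph{Type $\sD$.} A triality stabilises no singular subspace of $\Gamma$ of dimension at least $2$, so for trialities Lemma~\ref{Y}(1) gives the contradiction. We may therefore view $\theta$ as a semilinear collineation of a hyperbolic quadric, with bilinear form $b$. For the rest of the proof, points, lines and planes are those of the quadric. The points of $\Gamma$ are its lines. A symp consists of all lines through a point, or all lines in a singular solid.

By Lemma~\ref{Y}(5), $\theta$ acts trivially on each invariant symp. If $\theta$ fixed a point $p$, it would fix all lines through $p$, then all lines in solids through $p$, and so all points of $p^\perp$. As the quadric is hyperbolic, $\theta$ would be trivial. So $\theta$ fixes no point.

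A singular subspace of $\Gamma$ of positive dimension consists of lines through a common point, or of all lines in a plane. So by Lemma~\ref{Y}(1) there is an invariant plane $\alpha$. Also, if $v\perp v^\theta$, then the line $vv^\theta$ meets its image and so belongs to $Y$. Hence the orbit of such a point $v$ spans a singular line or plane.

Let $m\subset\alpha$ be a non-invariant line, and let $v$ be a singular vector with $v^\perp\cap\alpha=m$. For vectors $u\in m$,
\[b\bigl(v+u,(v+u)^\theta\bigr)=b(v,v^\theta)+b(u,v^\theta)+b(v,u^\theta).\]
The last two terms are a linear and a semilinear function of $u$, with kernels $m\cap m^\theta$ and $m\cap m^{\theta^{-1}}$. These points are distinct, as there is no fixed point. So the expression vanishes for at least two values of $u$. We obtain points $v_1,v_2\in\<v,m\>\setminus m$ collinear with their images.

Let $\alpha_i$ be the span of the orbit of $v_i$. Then $\alpha\cap\alpha_i^\perp$ is an invariant subspace of $m$, hence empty. So $\alpha_i$ is a plane opposite $\alpha$. The invariant space $\<\alpha,\alpha_1\>$ contains $v_2$, hence $\alpha_2$, and it meets the quadric in a Klein quadric. Since the line $v_1v_2$ meets $\alpha$, we have $\alpha_1\neq\alpha_2$. Two distinct planes of a Klein quadric disjoint from a third meet in exactly one point. This point is fixed, a contradiction.
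\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap2}]
Let $Y^*$ be the set of non-fixed points on invariant lines. It is nonempty by Lemma~\ref{exists}. Let $x\in Y^*$ and $L=xx^\theta$. By Lemmas~\ref{Y}(2) and~\ref{invline}, every symp through $L$ is invariant. In particular, $\theta$ is not a triality. For a line $K$ through $x$ there are two possibilities.
\begin{itemize}
\item If $d(K,L)\leq2$, then $K$ lies in a symp through $L$. By Lemma~\ref{Y}(5), each point of $K$ is fixed or lies in $Y^*$.
\item If $d(K,L)=3$, then $K\setminus\{x\}\subseteq O$, by \eqref{eqO}.
\end{itemize}
So the set $O'$ of points outside $Y$ having a neighbour in $Y^*$ is nonempty and contained in $O$.

Let $y\in O'$. Let $N$ be a line through $y$ meeting $Y^*$ in a point $x$, and let $N'\ni y$ be coplanar with $N$. Their plane contains a line $K\ni x$ with $d(K,xx^\theta)\leq2$. The point $N'\cap K$ is not fixed, since $y$ and $y^\theta$ have no common neighbour. So it lies in $Y^*$. As $\Gamma_y$ is connected, every line through $y$ meets $Y^*$. Hence all neighbours of $y$ outside $Y$ lie in $O'$.

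By Lemmas~\ref{Y}(3) and~\ref{conn}, $O'$ is the whole complement of $Y$. So $\theta$ skips $2'$, and (K2) applies.
\end{proof}

\section{Upper biclass oppomorphisms}\label{secbi}

Here $\Delta$ has any simply laced type. Let $\sigma$ be the diagram automorphism induced by $\theta$. For a chamber $C$ put $\tau(C)=\delta(C,C^\theta)\sigma\in W\sigma\subseteq\mathrm{Aut}(\Phi)$. In an apartment containing $C$ and $C^\theta$, with $C$ as fundamental chamber, $\tau(C)$ maps each face of $C$ to its image under $\theta$. Twisted conjugacy becomes conjugacy under $W$, and for oppomorphisms $w_0$ becomes $-1$. If $\phi$ is the highest root and $x$ is the point of $\Gamma$ in $C$, then $(x,x^\theta)=(\phi,\tau(C)\phi)$.

Let $D\neq C$ be $s$-adjacent to $C$, and put $\tau=\tau(C)$. The building axioms give
\begin{equation}\label{local}
\tau(D)\in\{\tau,s\tau,\tau s,s\tau s\},\quad\text{and}\quad\tau(D)=s\tau s\ \text{ if }\ell(s\tau s)=\ell(\tau)+2.
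\end{equation}
For a point $z$, let $\beta_C(z)$ be the root representing $z$ in an apartment with fundamental chamber $C$. Then $\beta_D(z)\in\{\beta_C(z),s\beta_C(z)\}$.

Suppose that $\theta$ is a $\{1,2\}$-kangaroo and that $x$ is special to $x^\theta$, with midpoint $z$. Then $z\perp x^\theta\perp z^\theta$. So either $z$ is fixed, or $z$ is special to $z^\theta$ and $\dots,x,z,x^\theta,z^\theta,\dots$ is an axis.

\begin{lemma}\label{fixed}
Let $\theta$ be a non-trivial $\{1,2\}$-kangaroo fixing a point $c$. Then $\theta$ is an oppomorphism and takes $2'$. Moreover $\tau(C)=-s_\beta$ whenever $\beta=\beta_C(c)$ is positive.
\end{lemma}

\begin{proof}
For a line $N$ through a fixed point we have $d(N,N^\theta)\in\{0,3\}$. This value is the same for all lines through that point. In types $\sD$ and $\sE$ this follows from the connectedness of the residue. In type $\sA$ the value is at most $1$ for collineations and at least $2$ for dualities. Invariant lines are fixed pointwise, so the value $0$ would spread through $\Gamma$ and make $\theta$ trivial. Thus the value is $3$, and $\theta$ takes $2'$.

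It follows that $\theta$ preserves each irreducible factor of the residue of $c$, since otherwise some point of $\Gamma_c$ would share a coordinate with its image. By (K3), $\theta$ is anisotropic on each factor. So $\tau(C)=-s_\phi$ for the chambers $C$ containing $c$, and $\theta$ is an oppomorphism.

Now let $\beta=\beta_C(c)$ be positive and different from $\phi$. Choose a simple root $\alpha_s$ with $(\alpha_s,\beta)=-1$. Some chamber $C'$ that is $s$-adjacent to $C$ has $\beta_{C'}(c)=\beta'=\beta+\alpha_s$. By downward induction on the height, $\tau(C')=-s_{\beta'}$. Since $\ell(-s_\beta)=\ell(w_0)-2\,\mathrm{ht}(\beta)+1=\ell(-s_{\beta'})+2$, the claim follows from \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biclass}(1)]
Let $\theta$ be upper biclass. Some chamber with $\tau=-1$ is adjacent to one with $\tau\neq-1$. By \eqref{local}, the second class consists of the elements $-s_\beta$. As $(\phi,-s_\beta\phi)=(\phi,\beta)^2-2\in\{-2,-1,2\}$, we see that $\theta$ skips $1$ and $2$.

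Suppose that $(x_i)$ is an axis, and let $C$ contain $x_1$ and the line $x_0x_1$. In an apartment containing $C$ and $C^\theta$ we have $x_2=x_1+x_3$. The second root of $x_0x_1$ is $-x_3$, since $x_0$ is opposite $x_3$. So $\tau(C)$ maps $x_1\mapsto x_3\mapsto-x_1-x_3$ and is not an involution. This is a contradiction.

Conversely, let $\theta$ be a $\{1,2\}$-kangaroo without an axis. By (K3) some point is not opposite its image, so $\theta$ fixes a point. Call a chamber $C$ \emph{good} if $\tau(C)=-1$, or if $\beta_C(c)$ is positive for some fixed point $c$. Good chambers exist. We show that a chamber $D$ that is $s$-adjacent to a good chamber $C$ is good.

If $\beta_C(c)$ is positive and different from $\alpha_s$, then $\beta_D(c)$ is positive. In the remaining cases $\tau(C)\in\{-1,-s\}$ by Lemma~\ref{fixed}, so $\tau(D)\in\{-1,-s\}$. We may assume $\tau(D)=-s$. Let $z$ be the point at the root $\alpha_s$ in an apartment containing $D$ and $D^\theta$, and put $z'=z^{\theta^{-1}}$. Then
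\[\beta_D(z')=\tau(D)^{-1}\alpha_s=\alpha_s=\beta_D(z).\]
If $z'=z$, we are done. Otherwise, give $\Delta$ its CAT(1) metric \cite[II.10A]{BH}, and let $e$ be an interior point of $D$. The points $u$ of $\Gamma$ with $\beta_D(u)$ positive are those in the open ball of radius $\pi/2$ about $e$. So $z'$ and $z$ are not opposite. Hence they are special, and their midpoint $c$ is fixed. The ball is convex, so $\beta_D(c)$ is positive and $D$ is good.

Thus all chambers are good, and every $\tau(C)$ is $-1$ or some $-s_\beta$. By Lemma~\ref{fixed} all $-s_\beta$ occur and $\theta$ takes $2'$. By (K1), $\theta$ is not uniclass, so $-1$ occurs as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{biclass}(2)]
Let $\theta$ be a $\{1,2\}$-kangaroo with an axis $(x_i)$. Type $\sA$ is excluded by Propositions~\ref{collA} and~\ref{dualA}. Let $\Sigma$ be the geometry of planes through $x_0x_1$, two planes being collinear if they span a singular solid. The points $x_0$ and $x_3$ are opposite, and the projection $\rho\colon\Gamma_{x_3}\to\Gamma_{x_0}$ maps $x_3x_2$ to $x_0x_1$. So $\theta$ followed by $\rho$ induces an automorphism $\theta'$ of $\Sigma$.

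Let $\pi\in\Sigma$. By (F1), the points of $\pi$ symplectic to or collinear with $x_2$ form a line through $x_1$. Likewise for $x_{-1}$ we get a line through $x_0$. These lines meet in a point $y\notin x_0x_1$. Then $y$ is special to $x_3$, and $y^\theta\perp x_3$ is special to $x_0$. By (F5),
\[(y,y^\theta)=1-d\bigl(x_0y,(x_3y^\theta)^\rho\bigr).\]
The two lines on the right lie in $\pi$ and $\pi^{\theta'}$. If these planes were equal or collinear, $\theta$ would take $1$ or $2$. So $\theta'$ maps no element of $\Sigma$ to an equal or collinear one. Now consider the possibilities.
\begin{itemize}
\item In type $\sD_n$ with $n\geq5$, $\Sigma$ has a unique isolated point, which $\theta'$ must fix. This is impossible.
\item In type $\sD_4$, $\Sigma$ consists of three points, permuted according to $\sigma$. So $\theta$ is a triality.
\item In type $\sE_7$, $\Sigma$ is the line Grassmannian of $\PG(5,\mathbb K)$, and $\theta'$ comes from a collineation. A line through a point and its image meets its own image. This is impossible.
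\item In type $\sE_6$, $\Sigma$ is a product of two planes. If $\sigma\neq1$, then $\theta'$ has the form $(a,b)\mapsto(b^f,a^g)$, and $(a,a^g)$ is collinear with or equal to its image. So $\sigma=1$.
\end{itemize}
The examples are provided by the next proposition.
\end{proof}

The root systems $\sE_8$, $\sE_6$ and $\sD_4$ each have an automorphism $\tau$ with $\tau^2+\tau+1=0$. In the first two cases, take a Coxeter element of a subsystem $4\sA_2$ or $3\sA_2$. In the third, take multiplication by a cube root of unity on the Hurwitz quaternions. The proof below uses an explicit form of the specialisation argument of Koll\'ar and Szab\'o \cite{KS}.

\begin{prop}\label{eisenstein}
In each of the types $\sD_4$, $\sE_6$ and $\sE_8$, the building over a suitable rational function field over $\mathbb C$ has a $\{0,1,2\}$-kangaroo with an axis.
\end{prop}

\begin{proof}
Let $\mathfrak g$ be the complex simple Lie algebra with Cartan subalgebra $\mathfrak h$. Let $T$ be the corresponding torus of the adjoint group, whose character group is the root lattice $\Lambda$. Let $\nu\in\mathrm{Aut}(\mathfrak g)$ normalise $T$ and induce $\tau$. The centraliser $A$ of $\nu$ in $T$ is finite, with character group $\Lambda/(1-\tau)\Lambda$.

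Let $t\in T(\mathbb C(T))$ be the generic point. Each $a\in A$ defines an automorphism $\gamma_a$ of the field $\mathbb C(T)$ with $\gamma_a(t)=ta$. The fixed field $\mathbb K=\mathbb C(T/A)$ is rational, and $g=t\nu t^{-1}$ is defined over $\mathbb K$. Let $\theta$ be the automorphism that $g$ induces on the building over $\mathbb K$.

The points of $\Gamma$ are the $\mathbb K$-points of the projective variety $X$ of root elements of $\mathfrak g$. Two of them are in position $0$, $1$ or $2$ exactly when they commute \cite{CI}. Suppose that $x\in X(\mathbb K)$ satisfies $[x,gx]=0$. Then $y=t^{-1}x$ satisfies $[y,\nu y]=0$, and $\gamma_a(y)$ is proportional to $a^{-1}y$. Clear denominators to write $y=\sum_{\lambda\in\Lambda}t^\lambda y_\lambda$ with $y_\lambda\in\mathfrak g$. Let $\bar y$ be the leading coefficient for a lexicographic order on $\Lambda$. Then $\bar y$ is a root element, $[\bar y,\nu\bar y]=0$, and $\bar y$ is an eigenvector of $A$.

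The map $1-\tau$ multiplies norms by $3$. So no root lies in $(1-\tau)\Lambda$, and two distinct roots congruent modulo $(1-\tau)\Lambda$ have inner product $-1$. Being nilpotent, $\bar y$ is not in $\mathfrak h$. Hence $\bar y=\sum y_i$ is a sum of at most three nonzero root vectors, for roots $\beta_i$ with pairwise inner product $-1$. For $h\in\mathfrak h$ the element
\[[\bar y,[\bar y,h]]=\sum_{i<j}(\beta_i-\beta_j)(h)\,[y_i,y_j]\]
must be a multiple of $\bar y$. This forces a single summand, say $\bar y\in\mathfrak g_\beta$. But $(\beta,\tau\beta)=-1$, so $[\bar y,\nu\bar y]\neq0$, a contradiction.

Thus $\theta$ skips $0$, $1$ and $2$. It maps $\mathfrak g_\beta$ to the special point $\mathfrak g_{\tau\beta}$. The midpoint is not fixed, so there is an axis.
\end{proof}

\section{Conclusion of the proof and examples}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\theta$ skip one of $2,2',3$. In type $\sA$, Propositions~\ref{collA} and~\ref{dualA}, (K1) and Theorem~\ref{biclass} place $\theta$ in one of the classes (I)--(IV) or (VI). In types $\sD$ and $\sE$ there are three cases.
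\begin{itemize}
\item $\theta$ skips $2'$. It is uniclass or line-domestic, by (K1) and Theorem~\ref{gap2'}.
\item $\theta$ takes $2'$ and skips $2$. Root elations skip $2'$, so $\theta$ skips $1$ by Theorem~\ref{gap2}. By Theorem~\ref{biclass} it lies in (VI) or (VII).
\item $\theta$ takes $2'$ and skips $3$. It lies in (V), by Lemma~\ref{up} and (K4).
\end{itemize}
It remains to compute the spectra. This also proves the converse and, with Theorem~\ref{biclass}, that the classes are disjoint.

(I) By (K1) the spectrum lies in $\{0,2,3\}$, and by Lemma~\ref{fixed} it is not $\{0,3\}$. If it were $\{2\}$, then by (K1) some involution $\tau$ would satisfy $(\beta,\tau\beta)=0$ for all roots $\beta$. Evaluating on sums of simple roots along paths in the diagram shows that the symmetric form $(u,\tau v)$ vanishes, which is absurd.

(II), (IV) For type $\sA$ see Proposition~\ref{collA}. In the other types, a root elation moves each point special to its centre to a collinear point. It moves each point opposite its centre to an opposite point, and fixes all other points.

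(III) Here $\theta$ skips $2'$, by Proposition~\ref{collA} or Lemma~\ref{up}. As it is not uniclass, it takes $1$. It then takes $0$, $2$ and $3$, by Proposition~\ref{collA} in type $\sA$, and by Theorem~\ref{gap2'}, Theorem~\ref{gap2} and Lemma~\ref{up} otherwise.

(V) By (K4), $\theta$ takes $0$ and skips $3$, so it skips $1$. It takes $2'$ by (K1). It takes $2$ by Lemma~\ref{fixed}, because it is not an oppomorphism.

(VI) This follows from Theorem~\ref{biclass}(1).

(VII) The points of an axis give $2'$. By (F2), a third point of $x_0x_1$ is opposite its image. By Lemma~\ref{fixed} and Theorem~\ref{biclass}(2), a fixed point is possible only in type $\sE_8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fifteen}]
Only existence is left. The following automorphisms of $\PG(3,\mathbb Q)$ realise twelve of the sets, as one sees from Section~\ref{secA}. Let $J$ be the matrix of multiplication by $i$ on $\mathbb Q(i)$, and let $M_d$ be the companion matrix of $X^d-2$.
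\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l||l|l}
identity&$\{0\}$&$J\oplus I_2$&$\{0,1,2',3\}$\\
polarity of signature $(4,0)$&$\{3\}$&polarity of signature $(3,1)$&$\{0,2',3\}$\\
symplectic polarity&$\{0,2\}$&$M_4$&$\{2,2',3\}$\\
$J\oplus J$&$\{2,3\}$&polarity of signature $(2,2)$&$\{0,2,2',3\}$\\
$\mathrm{diag}(-1,1,1,1)$&$\{0,1,3\}$&$M_3\oplus I_1$&$\{1,2,2',3\}$\\
$\mathrm{diag}(-1,-1,1,1)$&$\{0,1,2,3\}$&$\mathrm{diag}(1,2,3,4)$&$\{0,1,2,2',3\}$
\end{tabular}
\end{center}
Here the polarities with a signature are those of the diagonal forms with entries $\pm1$.

The other three sets occur in type $\sD_4$. Class (V) gives $\{0,2,2'\}$, and Proposition~\ref{eisenstein} gives $\{2',3\}$. Finally, in the real quadratic space of signature $(4,4)$, let $\theta$ be $-1$ on a definite $2$-space $P$ and $1$ on $P^\perp$. A singular line is fixed, meets its image non-coplanarly, or is opposite its image, according as its projection to $P$ has rank $0$, $1$ or $2$. So the spectrum is $\{0,2,3\}$.
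\end{proof}

\begin{remark}
An involution stabilises the line, symp or midpoint determined by a non-fixed point and its image, whenever these are not opposite. So by Theorem~\ref{biclass} an involution is upper biclass exactly when it fixes a point of $\Gamma$ and no simplex of any other type. This applies, for instance, to the Galois involution of a quadratic splitting field of a group whose Tits index has only the polar node encircled.
\end{remark}

\begin{remark}
We do not know whether an automorphism in class (VII) of type $\sE_8$ can fix a point. The list of spectra does not depend on the answer. Buildings with multiple bonds are not treated here; Lemmas~\ref{spread} and~\ref{exists} use that symps are hyperbolic.
\end{remark}

\end{document}
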